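\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{Semi log resolutions by dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a short proof of Koll\'ar's theorems on semi resolutions and
semi log resolutions \cite[Thms.~13 and 16]{k-semi}. It uses the statements
of Hironaka's two theorems and nothing from their proofs. The main tool is one
explicit blow-up (\ref{dil.lem}), which prescribes the conormal sheaf of a
subvariety. It yields first Szab\'o's theorem (\ref{szabo.thm}) and then the
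main result (\ref{main.thm}).

\begin{defn}[Local models]\label{models.defn}
Schemes are of finite type over a field of characteristic 0. Closed subsets
carry the reduced structure, and a Weil divisor is identified with its support.
{\it Local coordinates} at a closed point are a regular system of parameters
of its local ring.

Let $X$ be reduced and $D\subset X$ closed. The pair $(X,D)$ is {\it snc}
at $p$ if $X$ is smooth at $p$ and, near $p$, $D$ is a (possibly empty) union
of coordinate hyperplanes. It is {\it semi smooth} at $p$ if either it is snc
at $p$, or a neighborhood of $p$ embeds into a smooth variety with local
coordinates $x_1,\dots,x_{n+1}$ such that
$$
X=(x_1^2=ax_2^2)\qtq{and}
D=X\cap\bigl(\textstyle{\prod_{i\in S}}\,x_i=0\bigr)
\qtq{for some} S\subset\{3,\dots,n+1\},
$$
where $a$ is a unit (a {\it double nc point}) or $a=x_3$ (a {\it pinch point}).

These are the three local models of \cite[Thm.~16]{k-semi}. The component
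$(x_1=x_3=0)$, listed separately there, occurs when $a=x_3$ and $3\in S$.
\end{defn}

All that we need about resolution is contained in
\cite[Main Theorems I and II]{hir}; see also \cite[3.36 and 3.107]{k-res}.
The second part is principalization for the ideal of $T$, with boundary
$\Delta$.

\begin{thm}[Hironaka]\label{hir.thm}
Let $X$ be a reduced scheme.
\begin{enumerate}
\item There is a sequence of blow-ups $X'\to X$, with centers over $\sing X$,
such that $X'$ is smooth.
\item Let $(X,\Delta)$ be snc everywhere and $T\subset X$ closed and nowhere
dense. There is a sequence of blow-ups $X'\to X$, with centers over $T$, such
that $X'$ is smooth and the preimage of $\Delta\cup T$ is an snc divisor.
\end{enumerate}
\end{thm}

\begin{defn}[$U$-modifications]\label{mod.defn}
Let $X$ be reduced and $U\subset X$ open and dense. A {\it $U$-modification}
$X'\to X$ is a composite of blow-ups whose centers are arbitrary closed
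subschemes disjoint from $U$; cf.\ the admissible blow-ups of \cite{rg}.
It is projective, $X'$ is reduced, and we view $U$ as a dense open subset of
$X'$. We use four standard constructions.
\begin{enumerate}
\item Blowing up $X\setminus U$ turns it into the support of an effective
Cartier divisor.
\item Two disjoint closed subsets of $U$ have disjoint closures once we blow up
the sum of the ideals of their closures \cite[Exer.~II.7.12]{har}.
\item Let $Z$ be the closure of a closed subset $Z^0\subset U$. Every
$Z^0$-modification of $Z$ is the closure of $Z^0$ in a $U$-modification of
$X$: blow up $X$ along the same centers \cite[II.7.15]{har}.
\item Let $Z\subset X$ be closed and $V\subset X\setminus Z$ open and dense.
If $V\cup Z$ is open, then every $V$-modification of $X\setminus Z$ extends to
a $(V\cup Z)$-modification of $X$. Indeed, the centers lie over
$X\setminus(V\cup Z)$, which is closed in $X$.
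\end{enumerate}
What (1) and (2) achieve is preserved by further $U$-modifications.
\end{defn}

The next lemma magnifies the directions normal to a subvariety $Z$ by a high
power of the equation of the boundary. Such dilatations are familiar from
N\'eron's smoothening process \cite[Chap.~3]{blr}. Their closest earlier use is
in the splitting theorems of \cite{bbr} and \cite[Sec.~1.2]{bb}, where the
higher order terms of a hypersurface equation are tamed by repeatedly blowing up
the intersection of a stratum with the boundary. Here $X$ may be arbitrarily
singular, and the conormal sheaf of the result is chosen in advance.

\begin{lem}[Dilatation]\label{dil.lem}
Let $X$ be reduced, $E$ an effective Cartier divisor with local equation $t$,
and $U:=X\setminus E$. Let $Z$ be the closure of a closed subset $Z^0\subset U$
and $I$ its ideal sheaf. Let $I_j\subset\o_X$ consist of the functions whose
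restriction to $U$ lies in $I^j$; thus $I_1=I$. Let $F\subset I/I_2$ be a
coherent subsheaf that equals $I/I_2$ over $U$.

Then there are an $N\geq 1$ and a $U$-modification $X'\to X$ such that the
closure $Z'\subset X'$ of $Z^0$ maps isomorphically onto $Z$ and, for every
$p\in Z'\cong Z$, its ideal $I'\subset\o_{p,X'}$ has the following properties.
\begin{enumerate}
\item $I_j\cdot\o_{p,X'}\subset t^{(j-1)N+1}(I')^j$ for $j=1,2,3$.
\item If the classes of $y_1,\dots,y_r\in I$ generate $F$ at $p$, then
$I'=(y_1/t^N,\dots,y_r/t^N)$.
\end{enumerate}
\end{lem}

Proof. Let $J\subset I$ be the preimage of $F$. It agrees with $I$ over $U$,
so the coherent sheaves $I_j/J^j$ are supported on $E$. Choose $N$ such that
$t^{N-1}I_j\subset J^j$ for $j=1,2,3$, and let $X'$ be the blow-up of
$J+\o_X(-NE)$.

Let $\spec A\subset X$ be an open set on which $E=(t=0)$. One chart of $X'$
over it is given by $A':=A[J/t^N]\subset A[1/t]$. Let $I'\subset A'$ be the
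ideal generated by $J/t^N$. Then
$$
I_j\subset t^{1-N}J^j\subset t^{(j-1)N+1}(I')^j\qtq{for $j=1,2,3$.}
$$
In particular $I\subset A\cap I'$. Conversely,
$A\cap I'\subset A\cap IA[1/t]=I$. Since $A\to A'/I'$ is onto, we get
$A'/I'=A/I$. So $I'$ defines a section of $X'\to X$ over $Z\cap\spec A$.
A section of a separated morphism is a closed embedding, hence this is the
part of $Z'$ over $\spec A$. This proves $Z'\cong Z$ and (1).

In (2) we have $J=(y_1,\dots,y_r)+I_2$ at $p$. Dividing by $t^N$ and using
(1) for $j=2$ gives $I'=(y_1/t^N,\dots,y_r/t^N)+(I')^2$, and Nakayama's lemma
applies. \qed
\medskip

The first application is the theorem of \cite{szabo}. Other proofs, which work
inside a resolution algorithm, are in \cite[Sec.~3]{bm} and
\cite[Prop.~6]{k-semi}.

\begin{thm}[Szab\'o]\label{szabo.thm}
Let $X$ be reduced, $U\subset X$ a smooth, dense open subset and
$\Delta\subset U$ an snc divisor. There is a $U$-modification $X'\to X$ such
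that $X'$ is smooth and $\Delta\cup(X'\setminus U)$ is an snc divisor on $X'$.
\end{thm}

Proof. A bar denotes closure in the modification at hand. It is enough to make
$(X',\bar\Delta)$ snc, since we can then apply (\ref{hir.thm}.2) with
$T=X'\setminus U$. We use induction on the largest number $r$ of irreducible
components $\Delta_i\subset\Delta$ that have a common point.

By (\ref{hir.thm}.1) we may assume that $X$ is smooth. This settles the case
$r=0$. For $r>0$ it shows that each $\Delta_i$ extends to an effective Cartier
divisor $H_i$. We pull the $H_i$ back to all later modifications, which need not
be smooth.

Let $Z^0\subset U$ be the set of points that lie on $r$ of the $\Delta_i$.
It is closed and smooth of codimension $r$. Let $Z$ be its closure.
By (\ref{mod.defn}.1--3) and (\ref{hir.thm}.1) we may assume that
$X\setminus U$ is the support of an effective Cartier divisor $E$, that $Z$ is
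smooth, and that each component of $Z$ meets only those $r$ of the
$\bar\Delta_i$ that contain it. Along such a component let $F\subset I/I_2$ be
generated by local equations $y_1,\dots,y_r$ of the corresponding $H_i$.
Apply (\ref{dil.lem}).

At a closed point $p\in Z'$, the $r$ functions $x_i:=y_i/t^N$ generate the ideal
of $Z'$, which is smooth and has codimension $r$. Therefore $X'$ is smooth at
$p$ and the $x_i$ are part of a coordinate system. The smooth divisor $(x_i=0)$
agrees with $\Delta_i$ on $U$, and it meets $U$ since it contains $Z'$.
So it equals $\bar\Delta_i$ near $p$. Thus $(X',\bar\Delta)$ is snc in a
neighborhood of $Z'$, and $Z'$ is its set of $r$-fold points there.

Let $V\subset X'$ be the open set of points where $(X',\bar\Delta)$ is snc
with fewer than $r$ branches. Then $V\cup Z'$ is open and contains $U$.
Apply the induction hypothesis to $(X'\setminus Z',V,\bar\Delta\cap V)$ and
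extend the result by (\ref{mod.defn}.4). \qed

\begin{say}[Normalizing double points]\label{norm.say}
Let $U$ have only smooth, double nc and pinch points. Let $I$ be the ideal of
$Z^0:=\sing U$ and $\nu:U^{\nu}\to U$ the normalization.

Where $U=(x_1^2=ax_2^2)$, we get $U^{\nu}=(x_1=wx_2,\ w^2=a)$ by adjoining
$w=x_1/x_2$. This is smooth, with coordinates $x_2,x_3,x_4,\dots$ if $a$ is a
unit and $x_2,w,x_4,\dots$ if $a=x_3$. Since $\nu_*\o_{U^{\nu}}=\o_U+w\o_U$,
we see that $I=(x_1,x_2)=x_2\cdot\nu_*\o_{U^{\nu}}$. This shows the following.
\begin{enumerate}
\item $Z^0$ is smooth and $B^0:=\nu^{-1}(Z^0)$ is a smooth divisor. The map
$\pi:B^0\to Z^0$ is a double cover, branched along the smooth divisor $P$ of
pinch points.
\item $I^j=\nu_*\o_{U^{\nu}}(-jB^0)$ for $j\geq 1$. So, if $L_0$ is the conormal
bundle of $B^0$, then $I^j/I^{j+1}=\pi_*(L_0^{\otimes j})$, compatibly with
products.
\item A pair $(X,D)$ that is semi smooth at $p$ is snc at every nearby smooth
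point of $X$, since $D$ pulls back to a union of coordinate hyperplanes.
\end{enumerate}
We can check (1) and (2) after completion and field extension. They are all
that we use about the equations of $U$, so in (\ref{main.thm}) the singularities
of $U$ may also be understood in the formal sense.
\end{say}

\begin{thm}[Existence of semi log resolutions]\label{main.thm}
Let $D$ be a Weil divisor on a reduced scheme $X$. Let $U\subset X$ be an open
set whose singularities are double nc or pinch points. Assume that $D|_U$ avoids
$\sing U$ and is snc. Then some projective birational morphism $f:X'\to X$ has
the following properties.
\begin{enumerate}
\item The pair $\bigl(X',D':=f^{-1}_*(D)\cup\ex(f)\bigr)$ is semi smooth.
\item $f^{-1}(U)\to U$ is an isomorphism.
\item $\sing X'$ is the closure of $f^{-1}(\sing U)$, hence it maps
birationally onto the closure of $\sing U$ in $X$.
\end{enumerate}
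\end{thm}

Here $\ex(f)$ is the closed set where $f$ is not a local isomorphism.
The case $D=0$ contains \cite[Thm.~13]{k-semi}. If $U$ has no pinch points and
$D|_U$ is smooth, we get \cite[Thm.~16]{k-semi}.

Suppose that every singular point of $U$ lies on two irreducible components.
By (\ref{main.thm}.3) the same holds for $X'$. This excludes pinch points, which
have only one preimage in the normalization. At a double nc point
$x_1^2-ax_2^2$ is then reducible. The linear terms of its two factors span the
same space as $x_1,x_2$, so the factors can replace these coordinates.
This gives \cite[Cors.~14 and 17]{k-semi}.

\begin{cor}\label{snc.cor}
If, in (\ref{main.thm}), all singularities of $U$ are Zariski locally of the
form $(x_1x_2=0)$, then at each singular point of $X'$ we can write
$X'=(x_1x_2=0)$ and $D'=(\prod_{i\in S}x_i=0)$ with
$S\subset\{3,\dots,n+1\}$. \qed
\end{cor}

\begin{say}[Earlier proofs]
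The proof in \cite{k-semi} lowers the multiplicity of $X$ to 2 by Hironaka's
algorithm. It then resolves the normalization by an \'etale local algorithm, so
that the involution of the conductor lifts, glues by a theorem of Artin and
checks that the result is projective. A second round deals with $D$.
Bierstone and Milman \cite{bm} read off normal forms from their
desingularization invariant and simplify these by cleaning blow-ups.
The recent papers \cite{at,bb,wlod} treat nc points of any multiplicity. They
also rely on a resolution invariant, together with weighted blow-ups.

We take the double cover of the singular locus from \cite{k-semi}. The plan of
first repairing a neighborhood of the closure of a stratum and then resolving
its complement, used in (\ref{szabo.thm}) as well, is that of \cite{bm}.
What seems to be new is that (\ref{dil.lem}) makes the repair in one step.
Hence we need no invariant, multiplicity reduction, functoriality or gluing, and
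projectivity is automatic. Unlike \cite{bm}, we do not get smooth centers or a
functorial construction; the theorems of \cite{k-semi} proved here assert
neither.

As an example, take $X=(x^2=y^2z^2+y^3)$ and $t=z$. Along the $z$-axis the
quadratic part is $y_1^2-y_2^2$, where $y_1=x$ and $y_2=yz$. The substitution
$y_i=z^4x_i$ turns $X$ into the double nc point $x_1^2=(1+zx_2)x_2^2$.
In general, the double cover tells us what $y_1,y_2$ should be.
\end{say}

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
Add to $U$ all smooth points of $X$ that are not on $D$. This keeps the
assumptions, does not change $\sing U$ and makes $U$ dense.
The morphism $f$ will be a $U$-modification. We write $X_0$ for the original
scheme, use the notation of (\ref{norm.say}) and let $Z$ be the closure of
$Z^0=\sing U$.
\medskip

{\it Step \ref{main.pf}.i.} Extending the double cover.
\medskip

Using (\ref{mod.defn}.1--3), and (\ref{szabo.thm}) for $(Z,Z^0,P)$, we may
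assume that
\begin{enumerate}
\item $X\setminus U$ is the support of an effective Cartier divisor $E$,
\item $Z$ is disjoint from the closure of $D|_U$, and
\item $Z$ is smooth and $P\cup(Z\cap E)$ is an snc divisor on $Z$.
\end{enumerate}
Let $\pi:B\to Z$ be the normalization of $Z$ in $B^0$. Generically it is given
by $w^2=\phi$ for a rational function $\phi$ on $Z$. Let $R$ be the reduced
divisor along which $\phi$ has odd order. The local rings of $Z$ are factorial,
so locally $B=(w^2=a)$, where $a$ is a suitable equation of $R$.

We have $R\cap Z^0=P$, so $R$ is part of the snc divisor in (3). If two
components of $R$ meet, then they meet outside $U$, and we blow up their
intersection in $Z$ using (\ref{mod.defn}.3). This preserves (1--3). Since $a$
has order 2 along the exceptional divisor, the new $R$ is the birational
transform of the old one, and fewer pairs of its components meet. So we may
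assume that $R$ is smooth. Then $B$ is smooth too.
\medskip

{\it Step \ref{main.pf}.ii.} The dilatation.
\medskip

Extend $L_0$ to a line bundle $L$ on $B$. By (\ref{norm.say}.2), $\pi_*L$ and
$I/I_2$ agree over $Z^0$. After replacing $L$ by $L(-m\pi^*E)$ for some
$m\gg 0$, this identification extends to a map $\pi_*L\to I/I_2$, which is
injective since $\pi_*L$ is locally free. Apply (\ref{dil.lem}) to its image $F$
to get $X'\supset Z'\cong Z$.
\medskip

{\it Step \ref{main.pf}.iii.} The pair $(X',X'\setminus U)$ is semi smooth along
$Z'$.
\medskip

Let $p\in Z$ be a closed point and $n:=\dim_pZ+1$. By Step i, there are
$x_3,\dots,x_{n+1}\in\o_{p,X}$ that restrict to local coordinates on $Z$ such
that
$$
t\equiv(\mbox{unit})\cdot\textstyle{\prod_{i\geq 3}}\,x_i^{m_i}\mod I
\qtq{and} B=(w^2=a|_Z),
$$
where $a\in\o_{p,X}$ is a unit or $a=x_3$. The ring $(\pi_*\o_B)_p$ is
semilocal, so $L$ has a generator $s$ over it. Then $ws,s$ is a basis of $F$ at
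$p$; lift it to $y_1,y_2\in I$. Since $(ws)^2=as^2$, we get from
(\ref{norm.say}.2) that $y_1^2-ay_2^2\in I_3$.

Now we compute in $\o_{p,X'}$. By (\ref{dil.lem}.2), $x_1:=y_1/t^N$ and
$x_2:=y_2/t^N$ generate $I'$, hence $x_1,\dots,x_{n+1}$ generate the maximal
ideal. By (\ref{dil.lem}.1) for $j=1$ we have $I\subset tI'$. So the above
congruence becomes an equality
$$
t=(\mbox{unit})\cdot\textstyle{\prod_{i\geq 3}}\,x_i^{m_i}.
\eqno{(\ref{main.pf}.4)}
$$
By (\ref{dil.lem}.1) for $j=3$ we have $x_1^2-ax_2^2\in t\,(x_1,x_2)^3$.
Every cubic monomial in $x_1,x_2$ is divisible by $x_1^2$ or by $x_2^2$.
Thus $x_1^2-ax_2^2=t(\alpha x_1^2+\beta x_2^2)$ for some $\alpha,\beta\in I'$,
that is,
$$
x_1^2=a'x_2^2\qtq{where} a':=\frac{a+t\beta}{1-t\alpha}.
\eqno{(\ref{main.pf}.5)}
$$
If $a$ is a unit then so is $a'$. If $a=x_3$ then $a'\equiv x_3$ modulo $I'$,
and we take $a'$ as our new $x_3$. This preserves (\ref{main.pf}.4). Indeed,
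either $m_3=0$, or $x_3$ divides $t$ and then $a'$ is a unit times $x_3$.

It remains to see that (\ref{main.pf}.5) is the only equation of $X'$.
Since $p$ is in the closure of $\sing U$, the scheme $X'$ is singular and has
dimension $\geq n$ at $p$. So its embedding dimension is exactly $n+1$, and near
$p$ it lies in a smooth variety with coordinates lifting $x_1,\dots,x_{n+1}$.
Lift $a'$ to a unit or to $x_3$, and set $g:=x_1^2-a'x_2^2$. Let $h$ be a
reduced equation of the union of the $n$-dimensional components of $X'$. Then
$$
(h=0)\subset X'\subset(g=0).
$$
At the points of $Z^0$ near $p$, the scheme $X'$ is singular and has pure
dimension $n$. Hence $(h=0)$ is singular at these points, and so also at $p$.
Thus $h$ has multiplicity $\geq 2$ at $p$, and it divides $g$, which has
multiplicity 2. Therefore $g/h$ is a unit and $X'=(g=0)$. Together with
(\ref{main.pf}.4), this is the local model of (\ref{models.defn}).
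\medskip

{\it Step \ref{main.pf}.iv.} The complement of $Z'$.
\medskip

Set $\Delta:=D|_U\cup(X'\setminus U)$ and let $V\subset X'$ be the open set
where $(X',\Delta)$ is snc. By (2) and Step iii, $(X',\Delta)$ is semi smooth
along $Z'$. So $V\cup Z'$ is open by (\ref{norm.say}.3), and it contains $U$.
Apply (\ref{szabo.thm}) to $(X'\setminus Z',V,\Delta\cap V)$ and extend the
result by (\ref{mod.defn}.4). Nothing changes near $Z'$. Away from $Z'$ we get a
smooth scheme, and the snc divisor given by (\ref{szabo.thm}) is the preimage of
$\Delta$, since $X'\setminus(V\cup Z')\subset\Delta$.

After renaming, we have a $U$-modification $f:X'\to X_0$ such that
$\sing X'=Z'$ and $\bigl(X',D|_U\cup(X'\setminus U)\bigr)$ is semi smooth.
Since $D'\cap U=D|_U$, we are done if $X'\setminus U\subset D'$.
Let $\eta$ be a generic point of $X'\setminus U$. The local models show that it
is a smooth, codimension 1 point of $X'$. If $\eta\notin\ex(f)$ then $f(\eta)$
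is a smooth, codimension 1 point of $X_0$ outside $U$. By our enlargement of
$U$, it is a generic point of $D$, and so $\eta\in f^{-1}_*(D)$. \qed
\end{say}

\end{document}
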